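# Unique Determination of Convex Defects of Arbitrary Size in Hyperbolic Space from One Far-Field Pattern at Low Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schiffer's problem in $\mathbb H^n$, $n\ge2$: does the far-field pattern of one Helgason mode, at one spectral parameter $\lambda>0$, determine a Dirichlet defect? Chen, Liu and Tao proved this for defects with totally geodesic faces.

Our first result gives a threshold $\lambda_*(n)>0$ below which the answer is yes for all smooth convex defects, with no bound on size, position or curvature. Our second result treats defects that are only coarsely convex and may be rough, disconnected or trapping. Its threshold is again independent of the diameter. In $\mathbb H^2$ it covers all star-shaped defects. The proofs rest on a pointwise estimate for the total field that is uniform in the size of the defect.

## 1. Introduction

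### 1.1. Background and motivation

Schiffer's problem asks whether one far-field pattern determines a sound-soft obstacle. In Euclidean space the classical positive answers are of two kinds.

The first kind confines the obstacles, or their difference, to a region too small or too thin to carry a Dirichlet eigenfunction at the given frequency. This is the approach of Colton–Sleeman [3], Gintides [6], Stefanov–Uhlmann [14] and Ikehata [10]. The second kind needs a special boundary, such as a polyhedral one [1, 11] or a nowhere analytic one [8].

Some restriction is necessary. Wu–Yang [15], Yin [16] and Diao–Liu–Tao [5] have recently constructed distinct obstacles with the same pattern for one plane wave. Their sound-soft examples are disconnected or contain a cavity. To our knowledge, the problem for convex obstacles of unrestricted size remains open.

Chen, Liu and Tao [2] formulated the problem in hyperbolic space, with data at conformal infinity. They proved that one Helgason mode determines a Dirichlet defect with totally geodesic faces. Their proof reflects the field across the faces, so it does not reach curved boundaries.

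We show that negative curvature gives a different source of uniqueness. At low energy, a bound on the diameter can be replaced by a bound on the failure of convexity. The defects may be arbitrarily many wavelengths across.

### 1.2. The far-field inverse problem at conformal infinity

Put $m=(n-1)/2$ and $\mathcal L_\lambda=-\Delta_{\mathbb H}-m^2-\lambda^2$. In the Poincaré ball, the Helgason mode with label $\xi\in\mathbb S^{n-1}$ is
$$u^i(x)=\Big(\frac{1-|x|^2}{|x-\xi|^2}\Big)^{m+\mathrm i\lambda}.$$

A *defect* is a nonempty compact set $\mathcal P\subset\mathbb H^n$ that is the closure of its interior, and whose exterior $G=\mathbb H^n\setminus\mathcal P$ is connected and regular for the Dirichlet problem. The total field $u=u^i+u^s$ is continuous on $\mathbb H^n$ and satisfies
$$\mathcal L_\lambda u=0\ \text{ in }G,\qquad u=0\ \text{ on }\mathcal P,\qquad u^s\text{ is outgoing}.$$
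The far-field pattern $u_{\infty,\mathcal P,\xi}$ is the coefficient of $(\cosh\frac\rho2)^{2\mathrm i\lambda-2m}$ in the expansion of $u^s$ as the distance $\rho$ from the origin tends to infinity.

We use two facts from the scattering theory of Chen and Liu, recalled in [2, Section 2].

- **(R1)** If $w\in C^\infty(\mathbb H^n)$ is outgoing and $F=\mathcal L_\lambda w$ has compact support, then $w=\int\Phi_\lambda(\cdot,z)F(z)\,dV(z)$, where $\Phi_\lambda$ is the outgoing Green function.
- **(R2)** If $\mathcal P$ and $\mathcal P'$ have the same far-field pattern, their total fields agree in the unbounded component $G_0$ of $\mathbb H^n\setminus(\mathcal P\cup\mathcal P')$.

### 1.3. Main results

Convexity is understood in the hyperbolic sense.

**Theorem 1.1.** *For each $n\ge2$ there is $\lambda_*(n)>0$ with the following property. Let $0<\lambda<\lambda_*(n)$ and $\xi\in\mathbb S^{n-1}$. If $\mathcal P,\mathcal P'$ are convex defects with $C^\infty$ boundaries and $u_{\infty,\mathcal P,\xi}=u_{\infty,\mathcal P',\xi}$, then $\mathcal P=\mathcal P'$.*

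For the second result, let $\operatorname{cap}E$ be the infimum of $\int|\nabla\phi|^2dV$ over all $\phi\in C_c^\infty(\mathbb H^n)$ with $\phi\ge1$ on $E$. We write $B(z,R)$ for an open hyperbolic ball.

**Definition 1.2.** Let $R\ge1$ and $\gamma>0$. A defect $\mathcal P$ belongs to the *coarsely convex* class $\mathcal Q(R,\gamma)$ if either $\operatorname{diam}\mathcal P\le R$, or
$$\operatorname{cap}\big(\mathcal P\cap\overline B(z,R)\big)\ge\gamma\qquad\text{for all }z\in\operatorname{conv}\mathcal P. \tag{1.1}$$

Condition (1.1) holds for convex defects of any size with a uniform interior cone condition. After $R$ is increased by $s$, it holds for every defect lying between such a set and its $s$-neighborhood.

**Theorem 1.3.** *There is $\lambda_*(n,R,\gamma)>0$ with the following property. Let $0<\lambda<\lambda_*$, $\xi\in\mathbb S^{n-1}$ and $\mathcal P\in\mathcal Q(R,\gamma)$. If $\mathcal P'$ is any defect with $u_{\infty,\mathcal P',\xi}=u_{\infty,\mathcal P,\xi}$, then $\mathcal P'\subset\mathcal P$. In particular, $\mathcal P'=\mathcal P$ if both belong to $\mathcal Q(R,\gamma)$.*

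**Corollary 1.4.** *There is an absolute constant $\lambda_*>0$ such that, for $0<\lambda<\lambda_*$, one far-field pattern determines a defect among all star-shaped defects in $\mathbb H^2$. No smoothness is required, and the centers need not be known.*

Theorem 1.3 follows from a description of the nodal set.

**Theorem 1.5.** *There are $\lambda_*,C_0>0$, depending only on $n,R,\gamma$, such that the following holds for $0<\lambda<\lambda_*$ and $\mathcal P\in\mathcal Q(R,\gamma)$.*

1. *If $u(p)=0$, then the distance from $p$ to $\operatorname{conv}\mathcal P$ is within $C_0$ of an integer multiple of $\pi/\lambda$.*
2. *There is no nonempty bounded open set $W\subset G$ with $u=0$ on $\partial W$.*

**Remark 1.6.** The eigenvalue argument of [3] cannot give these results. For any $\lambda>0$, replace $u^i$ by the regular radial solution and let $\mathcal P$ be a concentric ball. The total field is then a multiple of a real oscillating radial solution, so it vanishes on infinitely many larger spheres. Thus $m^2+\lambda^2$ is an eigenvalue of a shell between two balls, and this incident field does not distinguish them. The proofs must use the particular form of the Helgason mode.

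### 1.4. Discussion and main contributions

- We obtain uniqueness from one wave for classes of curved defects with unbounded diameter and inradius. In Euclidean space, such a low-frequency theorem for convex obstacles would be equivalent, by scaling, to the problem at all frequencies.
- We locate the zeros of the total field. They lie in thin shells around the convex hull, and each shell far from the hull is pierced by a zero-free ray toward $\xi$. This is why no bounded nodal domain can form.
- We prove that $-u^s/u^i$ stays within $O(\lambda)$ of the interval $[0,1]$ near a coarsely convex defect, uniformly in its size.

The last estimate comes from averaging over supporting hypersurfaces of the hull. This adapts Muller's walk on spheres [12], combined with Doob's transform and a Foster–Lyapunov weight. The closest size-independent result we know is the resonance-free strip of Hintz and Zworski [7] for star-shaped obstacles in $\mathbb H^n$, which does not address the inverse problem. Step 3 of Lemma 5.1 follows an iteration of De Silva and Savin [4].

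The results are restricted to low energy and to the Dirichlet condition. We do not settle the convex problem for large $\lambda$, and we do not construct counterexamples in $\mathbb H^n$.

Section 2 prepares the averaging formulas, and Section 3 proves the uniform estimate. Section 4 proves Theorems 1.5 and 1.3 and Corollary 1.4. Section 5 proves Theorem 1.1.

## 2. Analytic preliminaries

Throughout, $0<\lambda\le1$ unless stated otherwise. Constants $c,C$ depend only on $n$ unless other parameters are indicated.

### 2.1. Half-space coordinates and the Green function

We use the upper half-space $\{(x,y):x\in\mathbb R^{n-1},\ y>0\}$ with $\xi=\infty$. Put
$$t=\log y,\qquad h=y^m,\qquad\text{so that}\qquad u^i=h\,e^{\mathrm i\lambda t}.$$
The function $t$ is $1$-Lipschitz for the hyperbolic distance $d$.

With $s=m-\mathrm i\lambda$, the Green function of [2, Section 2] has the hypergeometric form (see [13, Chapters 14–15])
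$$\Phi_\lambda(d)=\frac{\Gamma(s)}{2\pi^m\Gamma(s-m+1)}\,e^{-sd}\,{}_2F_1\big(m,s;s-m+1;e^{-2d}\big).$$
Hence $-\Phi_\lambda'(d)=e^{(\mathrm i\lambda-m)d}\beta(\lambda,e^{-2d})$, where $\beta(\lambda,\zeta)$ is holomorphic for $\operatorname{Im}\lambda>-\frac12$ and $|\zeta|<1$. Moreover, $\beta(0,\zeta)>0$ for $0\le\zeta<1$. Uniformly for $d\ge\frac12$, it follows that
$$-\Phi_0'(d)\asymp e^{-md},\qquad \Phi_\lambda'(d)=e^{\mathrm i\lambda d}\,\Phi_0'(d)\big(1+O(\lambda)\big). \tag{2.1}$$

### 2.2. Averaging over a totally geodesic hypersurface

Let $V$ be a totally geodesic hypersurface and $p$ a point at distance $\delta\ge\frac12$ from $V$. Let $o\in V$ be the nearest point to $p$, and let $\Pi$ be the open half-space bounded by $V$ that contains $p$. For $q\in V$ put $\ell=d(o,q)$, so that $\cosh d(p,q)=\cosh\delta\cosh\ell$. Define
$$\mathcal K_\lambda(p,q)=-2\Phi_\lambda'(d(p,q))\frac{\sinh\delta}{\sinh d(p,q)},\qquad d\mu_p=\mathcal K_0(p,q)\frac{h(q)}{h(p)}\,d\sigma(q),$$
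and
$$\kappa=\delta+t(p)-t(o)\in[0,2\delta].$$
Write $|\mu_p|$ for the mass of the positive measure $\mu_p$, and put $\bar\mu_p=\mu_p/|\mu_p|$.

**Lemma 2.1.**

1. *For $z\notin\overline\Pi$ and $\lambda\ge0$, we have $\Phi_\lambda(p,z)=\int_V\mathcal K_\lambda(p,q)\Phi_\lambda(q,z)\,d\sigma(q)$.*
2. *$|\mu_p|\le1$ and $|\mu_p|\asymp e^{-m\kappa}$.*
3. *$\bar\mu_p(\ell\le\frac12)\ge c_0>0$, and $\bar\mu_p(\ell\ge j)\le Ce^{-j}$ for all $j\ge0$.*

*Proof.* Let $*$ denote reflection in $V$. The kernel $\mathcal K_\lambda(p,\cdot)$ is the inward normal derivative of $\Phi_\lambda(p,\cdot)-\Phi_\lambda(p^*,\cdot)$. For $\lambda\in\mathrm i(0,\infty)$, the Green functions decay exponentially faster than $e^{-md}$, so Green's formula in $\Pi$ gives (1).

The area element of $V$ is $\sinh^{n-2}\ell\,d\ell\,dv$, with $v\in\mathbb S^{n-2}$. Including this factor, the integrand in (1) is $O(e^{-2(1+\operatorname{Im}\lambda)\ell})$. Both sides are therefore holomorphic for $\operatorname{Im}\lambda>-\frac12$, and (1) extends to real $\lambda$.

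For $z\in\Pi$, apply (1) to $z^*$ and use $\Phi_0(p,z^*)\le\Phi_0(p,z)$. This gives
$$\int_V\mathcal K_0(p,q)\Phi_0(q,z)\,d\sigma\le\Phi_0(p,z)\qquad\text{for every }z\notin V.$$
As $z\to\xi$, the ratio $\Phi_0(q,z)/\Phi_0(p,z)$ tends to $h(q)/h(p)$. Fatou's lemma gives $|\mu_p|\le1$.

By (2.1),
$$d\mu_p\asymp e^{-m\kappa}e^{-(m+1)\ell}\,\frac{h(q)}{h(o)}\,d\sigma. \tag{2.2}$$
In the ball model centered at $o$, write $q=(1-\eta)v$ with $\eta\asymp e^{-\ell}$. Then $h(q)/h(o)\asymp\eta^m(\eta+|v-\xi|)^{-(n-1)}$. For every $(n-2)$-sphere $\Sigma\subset\mathbb S^{n-1}$ of radius at least $\frac12$,
$$\int_\Sigma(\eta+|v-\xi|)^{-(n-1)}\,dv\le C\eta^{-1}. \tag{2.3}$$
Thus the integral of $h/h(o)$ over $\{j\le\ell\le j+1\}$ is at most $Ce^{mj}$, and $\mu_p(j\le\ell\le j+1)\le Ce^{-m\kappa}e^{-j}$. Also $\mu_p(\ell\le\frac12)\ge ce^{-m\kappa}$ by (2.2). These two bounds give the remaining assertions. ∎

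### 2.3. Harmonic measure in bounded regions

Let
$$\mathcal A=y^2\Delta_x+(y\partial_y)^2=h^{-2}\operatorname{div}(h^2\nabla\,\cdot\,).$$
Then
$$\mathcal L_\lambda(hf)=-h(\mathcal A+\lambda^2)f,\qquad \mathcal At=0,\qquad \mathcal At^2=2.$$
The operator $\mathcal A$ is invariant under horizontal translations and dilations. Elliptic estimates for it on a ball therefore do not depend on the center. Let $\omega_p^U$ be the $\mathcal A$-harmonic measure of a bounded open set $U$. It is a probability measure on $\partial U$.

**Lemma 2.2.** *Let $R\ge1$, let $U\subset B=B(z,R+1)$ be open, and let $p\in U$.*

1. *If $f\in C(\overline U)$ and $(\mathcal A+\lambda^2)f=0$ in $U$, then*
$$\Big|f(p)-\int f\,d\omega_p^U\Big|\le\tfrac12\lambda^2(R+1)^2\sup_U|f|.$$
2. *If $d(p,z)\le R$ and $\operatorname{cap}(\overline B(z,R)\setminus U)\ge\gamma$, then $\omega_p^U(\partial B)\le1-\gamma'$, where $\gamma'=\gamma'(n,R,\gamma)>0$.*

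*Proof.* The difference in (1) is the Green potential of $\lambda^2f$ in $U$. The Green potential of $1$ is at most $\frac12\big((R+1)^2-(t-t(z))^2\big)$, which proves (1).

For (2), let $w$ be the $\mathcal A$-capacitary potential of $\overline B(z,R)\setminus U$ in $B$. Normalize $h(z)=1$. Then $w$ is the Green potential of a measure on $\overline B(z,R)$ of mass at least $c(n,R)\gamma$. The Green function of $B$ is bounded below on $\overline B(z,R)\times\overline B(z,R)$, so $w(p)\ge\gamma'$. Finally, $1-w$ is nonnegative and $\mathcal A$-harmonic in $U$, and it tends to $1$ on $\partial B$. Hence $\omega_p^U(\partial B)\le1-w(p)$. ∎

## 3. Uniform estimates for the direct problem

### 3.1. Two averaging inequalities

Fix a defect $\mathcal P$ and put
$$H=\operatorname{conv}\mathcal P,\qquad r=d(\cdot,H),\qquad T=\max_Ht,\qquad \chi=t+r-T.$$
Then $-\operatorname{diam}H\le\chi\le2r$. Define
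$$b=-\frac{u^s}{u^i}=1-\frac u{u^i},\qquad \mathcal E=\operatorname{dist}_{\mathbb C}\big(b,[0,1]\big).$$
The zeros of $u$ are the points where $b=1$. We have $\mathcal E=0$ on $\mathcal P$ and $|b|\le1+\mathcal E$. For every positive measure $\omega$ of mass at most one,
$$\operatorname{dist}\Big(\int b\,d\omega,\ [0,1]\Big)\le\int\mathcal E\,d\omega. \tag{3.1}$$

Multiply $u^s$ by a smooth function that vanishes near $H$ and equals one on $\{r\ge\frac14\}$. By (R1), $u^s$ agrees on $\{r\ge\frac14\}$ with the Green potential of a source supported in $\{r\le\frac14\}$. In particular,
$$|b|\le C_{\mathcal P}\,e^{-m\chi}. \tag{3.2}$$
The constant here may depend on $\mathcal P$ and $\lambda$. We use (3.2) only qualitatively.

**Far points.** Suppose $r(p)>1$. Let $o$ be the point with $r(o)=\frac12$ on the shortest segment from $p$ to $H$. Let $V$ be orthogonal to this segment at $o$, so that $\delta=r(p)-\frac12$. Convexity gives $r\ge\frac12$ on $\overline\Pi$. Since $\chi(p)=\kappa+t(o)+\frac12-T$, we have, for $q\in V$,
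$$r(q)\le\tfrac12+\ell,\qquad \chi(p)\le\kappa+1,\qquad \chi(q)\ge\chi(p)-\kappa-\ell. \tag{3.3}$$

Lemma 2.1(1) gives $u^s(p)=\int_V\mathcal K_\lambda(p,q)u^s(q)\,d\sigma$. By (2.1), this reads
$$b(p)=\int e^{\mathrm i\lambda(d(p,q)+t(q)-t(p))}\big(1+O(\lambda)\big)\,b(q)\,d\mu_p(q).$$
The quantity $d(p,q)+t(q)-t(p)$ differs from $2\delta-\kappa$ by at most $2\ell$. Therefore
$$\Big|b(p)-e^{\mathrm i\lambda(2\delta-\kappa)}\int b\,d\mu_p\Big|\le C\lambda\int(1+\ell)|b|\,d\mu_p. \tag{3.4}$$
Since $0\le2\delta-\kappa\le2r(p)$, (3.1) yields
$$\mathcal E(p)\le\int\mathcal E\,d\mu_p+C\lambda\int\big(r(p)+\ell\big)(1+\mathcal E)\,d\mu_p. \tag{3.5}$$

**Near points.** Suppose $p\in G$ and $r(p)\le1$. Let $z\in H$ be the nearest point to $p$. Fix $R_0\ge2$, and put $B=B(z,R_0)$ and $U=B\setminus\mathcal P$. Apply Lemma 2.2(1) to $u^s/h=-e^{\mathrm i\lambda t}b$, and use (3.1). Since $\mathcal E=0$ on $\mathcal P$,
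$$\mathcal E(p)\le\int_{\partial B}\mathcal E\,d\omega_p^U+C(R_0)\,\lambda\sup_{\overline B}(1+\mathcal E). \tag{3.6}$$

### 3.2. A contracting weight

For $\theta\in\{0,1\}$, $A\ge1$ and $\varepsilon>0$, set
$$\Psi=e^{-\theta\varepsilon\chi}(1+\varepsilon\psi),\qquad \psi=\begin{cases}0,&r\le1,\\ A+r/2,&r>1.\end{cases}$$

**Lemma 3.1.** *There are $A$ and $\varepsilon_0\in(0,\frac14]$, depending only on $n$, such that for $\varepsilon\le\varepsilon_0$ and $r(p)>1$,*
$$\int\Psi\,d\mu_p\le\Big(1-\frac\varepsilon5\Big)\Psi(p),\qquad \int\big(r(p)+\ell\big)(1+\Psi)\,d\mu_p\le\frac C\varepsilon\Psi(p).$$

*Proof.* By Lemma 2.1(2),
$$|\mu_p|e^{\varepsilon\kappa}\le\big(|\mu_p|e^{m\kappa}\big)^{\varepsilon/m}\le1+C\varepsilon. \tag{3.7}$$
By (3.3), on $V$ we have
$$e^{-\theta\varepsilon\chi(q)}\le e^{-\theta\varepsilon\chi(p)}e^{\varepsilon\kappa}e^{\varepsilon\ell},\qquad \psi(q)\le(A+\ell)\mathbf 1_{\{\ell>1/2\}}.$$
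Lemma 2.1(3) now gives, with $C_1\ge1$ independent of $A$,
$$\int\Psi\,d\mu_p\le e^{-\theta\varepsilon\chi(p)}\Big(1+\varepsilon\big(C_1+(1-c_0)A\big)+C_1A\varepsilon^2\Big).$$
Choose $A=(C_1+1)/c_0$ and $\varepsilon_0=\min\{\frac14,(C_1A)^{-1}\}$. The last bracket is then at most $1+\varepsilon A$. Comparing it with $1+\varepsilon A+\varepsilon r(p)/2$ proves the first inequality.

By (3.3) we also have $1\le Ce^{-\theta\varepsilon\chi(p)}e^{\varepsilon\kappa}$. The same bounds show that the second integral is at most $Cr(p)e^{-\theta\varepsilon\chi(p)}$, which is at most $C\Psi(p)/\varepsilon$. ∎

We fix this value of $A$. At near points, the contraction will come from one of two conditions on $z\in H$:

- **(I)** $\operatorname{cap}\big(\mathcal P\cap\overline B(z,R_0-1)\big)\ge\gamma$.
- **(II)** $\int r\,d\omega_p^{B(z,R_0)}\ge2A+4$ for all $p\in\overline B(z,1)$.

**Lemma 3.2.** *There are $R_0\ge2$ and $\gamma>0$, depending only on $n$, such that every point $z$ of every convex defect satisfies (I) or (II).*

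*Proof.* Let $B=B(z,R_0)$. By the rotational symmetry of $\mathcal L_0$, the measure $\omega_z^B$ is $h\,d\sigma$ on $\partial B$, normalized to mass one. In the ball model centered at $z$, write $q=(1-\eta)v\in\partial B$ with $\eta\asymp e^{-R_0}$. Then
$$d\omega_z^B\asymp R_0^{-1}(\eta+|v-\xi|)^{-(n-1)}\,dv.$$

Let $V$ be any totally geodesic hypersurface through $z$, with unit normal $\nu$, and put $\Lambda=4A+9$. Since $\sinh d(q,V)=\sinh R_0\,|v\cdot\nu|$, the condition $d(q,V)\le\Lambda$ forces $|v\cdot\nu|\le Ce^\Lambda\eta$. For large $R_0$, integrating (2.3) over the slices of this band gives
$$\omega_z^B\big(d(\cdot,V)\le\Lambda\big)\le Ce^\Lambda/R_0.$$
Harnack's inequality gives $\omega_p^B\le C\omega_z^B$ for $p\in\overline B(z,1)$. We may therefore fix $R_0(n)$ so that, for all such $p$ and $V$,
$$\omega_p^B\big(d(\cdot,V)\le\Lambda\big)\le\tfrac12. \tag{3.8}$$

Now use the Klein model centered at $z$. The set $\mathcal P_1=\mathcal P\cap\overline B(z,1)$ is a Euclidean convex body containing the origin, and $\mathcal P\subset(\coth1)\,\mathcal P_1$. Fix a small $\varrho>0$. If $\mathcal P_1$ contains a Euclidean ball of radius $\varrho$, then (I) holds with $\gamma=\gamma(n,\varrho)$.

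Otherwise, John's ellipsoid theorem places $\mathcal P$ in a slab of width $C\varrho$ about a hyperplane $V$ through $z$. Choose $\varrho=\varrho(n,R_0)$ so small that $\mathcal P\cap\overline B(z,2R_0)$ is then within hyperbolic distance one of $V$. The point of $\mathcal P$ nearest to any $q\in\partial B$ lies in $\overline B(z,2R_0)$. Hence $r\ge d(\cdot,V)-1$ on $\partial B$, and (3.8) gives $\int r\,d\omega_p^B\ge(\Lambda-1)/2=2A+4$. ∎

### 3.3. The uniform estimate

**Proposition 3.3.**

1. *There are $\lambda_1,C>0$, depending only on $n,R,\gamma$, such that $\mathcal E\le C\lambda(1+r)$ for all $\mathcal P\in\mathcal Q(R,\gamma)$ and $\lambda\le\lambda_1$.*
2. *There are $\lambda_1,C>0$ and $\varepsilon\in(0,\varepsilon_0]$, depending only on $n$, such that $\mathcal E\le C\lambda(1+r)e^{-\varepsilon\chi}$ for all convex defects and $\lambda\le\lambda_1$.*

*Proof.* *Step 1. Choice of parameters.* There are three cases.

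- If (1.1) holds, take $\theta=0$ and $R_0=R+1$. Then (I) holds throughout $H$.
- If $\operatorname{diam}\mathcal P\le R$, take $\theta=1$ and $R_0=R+2A+4$. Then (II) holds throughout $H$.
- For part (2), take $\theta=1$ and use Lemma 3.2.

In the rest of the proof, constants may depend on $n$, $R_0$ and $\gamma$.

*Step 2. Contraction at near points.* Let $p,z,B,U$ be as in (3.6). Since $\chi(p)\le2$, we have $\Psi(p)\ge e^{-1/2}$. Uniformly for $q\in\overline B$,
$$\frac{\Psi(q)}{\Psi(p)}=1-\theta\varepsilon\big(\chi(q)-\chi(p)\big)+\varepsilon\psi(q)+O(\varepsilon^2).$$
If (I) holds at $z$, Lemma 2.2(2) gives
$$\int_{\partial B}\Psi\,d\omega_p^U\le(1-\gamma')(1+C\varepsilon)\Psi(p).$$
Suppose instead that (II) holds and $\theta=1$. On $\partial B$ we have $\omega_p^U\le\omega_p^B$. Also $\int t\,d\omega_p^B=t(p)$, because $\mathcal At=0$. Since $r(p)\le1$ and $\psi\le A+r/2$,
$$\frac1{\Psi(p)}\int_{\partial B}\Psi\,d\omega_p^U\le1+\varepsilon\Big(1+A-\frac12\int r\,d\omega_p^B\Big)+C\varepsilon^2\le1-\varepsilon+C\varepsilon^2.$$
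We can therefore fix $\varepsilon\le\varepsilon_0$ so that, in either case,
$$\int_{\partial B}\Psi\,d\omega_p^U\le\Big(1-\frac\varepsilon5\Big)\Psi(p). \tag{3.9}$$

*Step 3. Absorption.* By (3.2), $M=\sup\mathcal E/\Psi$ is finite. Use (3.5) and Lemma 3.1 at far points, and (3.6) and (3.9) at near points. This gives
$$M\le\Big(1-\frac\varepsilon5\Big)M+C\lambda(1+M).$$
Hence $M\le C\lambda$ for small $\lambda$, and so $\mathcal E\le C\lambda(1+r)e^{-\theta\varepsilon\chi}$. If $\operatorname{diam}\mathcal P\le R$, then $\chi\ge-R$ and the exponential factor is bounded. Both assertions follow. ∎

## 4. Unique determination of coarsely convex defects

In this section, constants may depend on $n,R,\gamma$.

### 4.1. Proof of Theorem 1.5

*Step 1. Location of the zeros.* Let $r(p)>1$. By Proposition 3.3(1) and (3.3), we have $\mathcal E\le C\lambda(1+\ell)$ on $V$. Thus (3.4) and Lemma 2.1(3) give a number $a\in[0,|\mu_p|]$ with
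$$\big|b(p)-a\,e^{\mathrm i\lambda(2\delta-\kappa)}\big|\le C\lambda|\mu_p|.$$
Suppose $b(p)=1$. For small $\lambda$ this forces $|\mu_p|\ge\frac12$, so $\kappa\le C$ by Lemma 2.1(2). It also forces $|1-a|\le C\lambda$, and therefore $|1-e^{\mathrm i\lambda(2\delta-\kappa)}|\le C\lambda$. Using $\delta=r(p)-\frac12$ and (3.3), we obtain
$$\operatorname{dist}\Big(r(p),\frac\pi\lambda\mathbb Z\Big)\le C_0,\qquad \chi(p)\le C_0. \tag{4.1}$$
Taking $C_0\ge2$ makes (4.1) valid for $r(p)\le1$ as well. This proves (1).

*Step 2. A connected zero-free set.* Decrease $\lambda_*$ so that $\pi/\lambda>R+4C_0+3$. Consider the shells
$$\mathcal S_j=\Big\{\frac{j\pi}\lambda+C_0<r<\frac{(j+1)\pi}\lambda-C_0\Big\},\qquad j\ge0.$$
Along each geodesic ray from a fixed point of $H$, the function $r$ is convex, starts at zero and tends to infinity. Hence each $\mathcal S_j$ is homeomorphic to $\mathbb S^{n-1}\times(0,1)$ and is connected.

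Take $p_0\in H$ with $t(p_0)=T$. On the vertical ray above $p_0$ we have $r=t-T$ and $\chi=2r$. Let $\mathcal U$ be the union of all the shells and the part of this ray where $r>C_0$. Then $\mathcal U$ is connected and unbounded. By (4.1), it contains no zero of $u$.

*Step 3. Exclusion of bounded nodal domains.* Let $W\subset G$ be nonempty, bounded and open, with $u=0$ on $\partial W$. The set $\mathcal U$ misses $\partial W$ and is not contained in $W$. Therefore $\mathcal U\cap W=\emptyset$.

Put $R_1=R+2C_0+3$. We claim that
$$\operatorname{cap}\big(\overline B(p,R_1)\setminus W\big)\ge\gamma_1>0\qquad\text{for all }p\in W, \tag{4.2}$$
with $\gamma_1=\gamma_1(n,\gamma)$. There are three cases.

- If $p\notin H$, move a distance $2C_0+2$ away from $H$ along the normal ray. The closed unit ball about the new point lies in one of the shells.
- If $p\in H$ and (1.1) holds, use $\mathcal P\cap\overline B(p,R)$.
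- If $p\in H$ and $\operatorname{diam}\mathcal P\le R$, any closed unit ball centered at distance $R+C_0+2$ from $p$ lies in $\mathcal S_0$.

This proves (4.2).

The function $f=u/h$ is analytic and not identically zero in the connected set $G$. Hence $|f|$ attains a positive maximum $M$ over $\overline W$ at some $p\in W$. Apply both parts of Lemma 2.2 in $W\cap B(p,R_1+1)$. Since $f=0$ on $\partial W$, we get
$$M\le(1-\gamma')M+\tfrac12\lambda^2(R_1+1)^2M.$$
This is impossible for small $\lambda$, which proves (2). ∎

### 4.2. Proofs of Theorem 1.3 and Corollary 1.4

*Proof of Theorem 1.3.* By (R2) and continuity, $u=u'$ on $\overline{G_0}$. Since $\partial G_0\subset\mathcal P\cup\mathcal P'$, both fields vanish on $\partial G_0$. Thus $W=G\setminus\overline{G_0}$ is a bounded open set with $u=0$ on $\partial W$. By Theorem 1.5, it is empty.

The set $W$ contains $(\operatorname{int}\mathcal P')\setminus\mathcal P$. Hence $\operatorname{int}\mathcal P'\subset\mathcal P$, and taking closures gives $\mathcal P'\subset\mathcal P$. If $\mathcal P'\in\mathcal Q(R,\gamma)$, interchange the two defects. ∎

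*Proof of Corollary 1.4.* Let $\mathcal P\subset\mathbb H^2$ be star-shaped, and let $z\in\operatorname{conv}\mathcal P$. Then $z$ lies in a geodesic triangle with vertices in $\mathcal P$, so it is within distance one of a side. By thinness of hyperbolic triangles, this side is within distance one of the two segments joining its endpoints to the center of $\mathcal P$. Hence $d(z,\mathcal P)\le2$.

If $\operatorname{diam}\mathcal P>6$, then $\mathcal P\cap\overline B(z,3)$ contains an arc of diameter at least one. In dimension two, such an arc has capacity at least an absolute constant $\gamma_0>0$. Thus every star-shaped defect belongs to $\mathcal Q(6,\gamma_0)$, and Theorem 1.3 applies. ∎

## 5. Unique determination of smooth convex defects

When $n\ge3$, a convex defect can have thin necks of arbitrarily small capacity, so Theorem 1.3 does not give a common threshold. We instead prove that the two defects agree near their highest point, and then propagate this agreement along the boundary.

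### 5.1. Nonvanishing near the highest point

**Lemma 5.1.** *There is $\lambda_2(n)>0$ with the following property. Let $\lambda\le\lambda_2$, let $\mathcal P$ be a smooth convex defect, and let $p_0\in\mathcal P$ satisfy $t(p_0)=T$. Then $u$ has no zero in $\{t\ge T\}\setminus\mathcal P$, and no zero in $B(p_0,\varrho)\setminus\mathcal P$ for some $\varrho>0$.*

*Proof.* After a translation and a dilation, $p_0=(0,1)$ and $T=0$. By convexity, $\mathcal P$ is disjoint from the half-space $\Pi_0=\{|x|^2+y^2>1\}$. This half-space contains $\{t\ge0\}\setminus\{p_0\}$.

*Step 1. Reduction to a fixed ball.* For $r(p)>1$, combining (3.4), Proposition 3.3(2), (3.3) and (3.7) gives
$$|b(p)|\le C\int(1+\ell)(1+\mathcal E)\,d\mu_p\le Ce^{-\varepsilon\chi(p)}.$$
Hence there is $C_2\ge3$ such that $|b|\le\frac12$ wherever $\chi\ge C_2$. On $\Pi_0$ we have $\sinh r\ge(|x|^2+y^2-1)/(2y)$. The set $\{t\ge0,\ \chi\le C_2\}$ therefore lies in a ball $B(p_0,L)$ with $L=L(n)$. It contains the point $p_*=(0,e^{C_2/2})$, where $|b|\le\frac12$ and $r>1$.

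Let $U$ be the component of $B(p_0,L+1)\setminus\mathcal P$ containing $p_*$. It contains $\Pi_0\cap B(p_0,L+1)$. By smoothness, it also contains $B(p_0,\varrho)\setminus\mathcal P$ for small $\varrho$. It suffices to prove that $u\ne0$ in $U\cap B(p_0,L)$.

*Step 2. Positivity away from the boundary.* For small $\lambda$, define on $B(p_0,L+3)$
$$w=\frac{\operatorname{Re}u}{h\cos\lambda t}=\operatorname{Re}(1-b)-\tan(\lambda t)\operatorname{Im}(1-b).$$
It vanishes on $\mathcal P$. Off $\mathcal P$, it solves the uniformly elliptic equation $\operatorname{div}(h^2\cos^2(\lambda t)\nabla w)=0$. Proposition 3.3(2) gives $w\ge-C\lambda$, and we have $w(p_*)\ge\frac14$.

Join $p_*$ to any point of $U$ by a path in $U$. Push each point of the path with $r<1$ along its normal ray to the level $r=1$. The new path lies in $\{r\ge1\}\cap B(p_0,L+2)$, so it can be covered by a Harnack chain of bounded length. Descending along the last normal segment to a level $r\ge\eta$ takes $O(1+|\log\eta|)$ further balls. Harnack's inequality for $w+C\lambda$ gives
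$$w\ge a(n,\eta)-C\lambda\quad\text{on }U\cap\{r\ge\eta\},\qquad a(n,\eta)>0. \tag{5.1}$$

*Step 3. Positivity up to the boundary.* Put
$$B_j=B(p_0,L+2^{-j}),\qquad \eta_j=2^{-j}\eta,\qquad a_j=\tfrac12c_1^j\,a(n,\eta).$$
The constants $c_1,\eta\in(0,\frac12]$ will be chosen below and depend only on $n$. We prove by induction that
$$w\ge a_j\ \text{ on }U\cap B_j\cap\{r\ge\eta_j\},\qquad w\ge-\eta a_j\ \text{ on }U\cap B_j. \tag{5.2}$$
Once $\eta$ is fixed, (5.1) gives the case $j=0$ for small $\lambda$.

Assume (5.2) for $j$. Let $p\in U\cap B_{j+1}$ with $\eta_{j+1}\le r(p)<\eta_j$. Follow the normal ray from $p$ to the level $r=\eta_j$. This segment has length at most $\eta_{j+1}$, and its open $\eta_{j+1}$-neighborhood lies in $U\cap B_j$. Harnack's inequality gives
$$w(p)+\eta a_j\ge2c_1a_j$$
for a constant $c_1=c_1(n)$. Taking $\eta\le c_1$ yields $w(p)\ge a_{j+1}$.

Next, extend the negative part $w^-$ by zero outside $U$. It is a subsolution in $B_j$, is bounded there by $\eta a_j$, and vanishes outside the layer $\{0<r<\eta_j\}$. Each level set of $r$ bounds a convex set, so its area inside a ball is at most the area of the bounding sphere. By the coarea formula, the layer occupies a fraction at most $C\eta$ of $B(p,2^{-j-1})$ for each $p\in B_{j+1}$. The mean value inequality for subsolutions gives
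$$w^-(p)\le C\eta^2a_j\le\eta a_{j+1},$$
provided $C\eta\le c_1$. This closes the induction.

The first inequality in (5.2), for all $j$, shows that $w>0$ on $U\cap B(p_0,L)$. ∎

### 5.2. Propagation along the boundary

**Lemma 5.2.** *Let $\lambda>0$ be arbitrary, and let $\mathcal P,\mathcal P'$ be smooth convex defects with the same far-field pattern. If they coincide in a neighborhood of one boundary point, then $\mathcal P=\mathcal P'$.*

*Proof.* The set $\mathcal P\cup\mathcal P'$ is star-shaped, so its complement is connected. By (R2),
$$u=0\ \text{ on }\partial\mathcal P'\setminus\mathcal P,\qquad u'=0\ \text{ on }\partial\mathcal P\setminus\mathcal P'. \tag{5.3}$$

*Step 1. Finite vanishing order.* The smooth function $g=\partial_\nu u$ on $\partial\mathcal P$ vanishes to finite order at every point. Indeed, suppose it vanished to infinite order at $z$. The equation would then force all derivatives of $u$ to vanish at $z$.

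In boundary normal coordinates, the odd extension of $u$ solves an elliptic equation with real Lipschitz principal coefficients and bounded lower-order coefficients. A solution of such an equation that vanishes to infinite order at a point vanishes identically [9, Theorem 17.2.6]. This would give $u\equiv0$ in $G$, whereas (3.2) shows that $u/u^i\to1$ along vertical rays.

*Step 2. Choice of a point.* Let $\mathcal O\subset\partial\mathcal P$ be the nonempty relatively open set of points near which the two defects coincide. If $\mathcal O$ is dense, then $\partial\mathcal P\subset\partial\mathcal P'$, and the defects are equal.

Otherwise, the relative boundary $Y$ of $\overline{\mathcal O}$ is nonempty and disjoint from $\mathcal O$. Choose $z\in Y$ at which the vanishing order $k$ of $g$ is minimal over $Y$. By upper semicontinuity, the order equals $k$ at all nearby points of $Y$.

In boundary normal coordinates near $z$, write
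$$\mathcal P=\{x_n\le0\},\qquad \mathcal P'=\{x_n\le\varphi(x')\},\qquad g'(x')=\partial_{x_n}u'(x',\varphi(x')).$$
The smooth functions $\varphi$ and $g-g'$ vanish on $\overline{\mathcal O}$ near $z$. Apply Taylor's formula to (5.3), using $u$ where $\varphi>0$ and $u'$ where $\varphi<0$. This gives
$$\min\{|g|,|g'|\}\le C|\varphi|\qquad\text{wherever }\varphi\ne0, \tag{5.4}$$
where $C$ may depend on the two defects.

*Step 3. Contradiction.* If $k=0$, then $g(z)=g'(z)\ne0$, and (5.4) gives $\varphi=0$ near $z$.

If $k\ge1$, some derivative of order $k-1$ of $\operatorname{Re}g$ or $\operatorname{Im}g$ vanishes on $Y$ near $z$ and has nonzero gradient at $z$. After a change of coordinates on $\partial\mathcal P$, we therefore have $Y\subset\{x_1=0\}$ in a small ball about $z$.

Each open half of this ball is connected and misses $Y$, so it lies in $\overline{\mathcal O}$ or in its complement. Both $\mathcal O$ and the complement of $\overline{\mathcal O}$ are open and accumulate at $z$, so both cases occur. Thus, locally, we may assume that $\overline{\mathcal O}=\{x_1\le0\}$ and $Y=\{x_1=0\}$. It follows that
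$$|g|\ge c|x_1|^k,\qquad |\varphi|+|g-g'|=O(|x_1|^{k+1}).$$
Again (5.4) gives $\varphi=0$ near $z$.

In either case $z\in\mathcal O$, which contradicts $z\in Y$. ∎

### 5.3. Proof of Theorem 1.1

Take $\lambda_*(n)=\lambda_2(n)$. Let $T$ and $T'$ be the maxima of $t$ on the two defects. We may assume $T'\ge T$. Choose $p_0\in\mathcal P'$ with $t(p_0)=T'$.

The horoball $\{t>T'\}$ lies in $G_0$, so (R2) gives $u(p_0)=u'(p_0)=0$. By Lemma 5.1, $p_0\in\mathcal P$. Hence $T=T'$, and $p_0$ is a highest point of both defects.

For small $\varrho$, the set $B(p_0,\varrho)\setminus\mathcal P$ is connected and meets $G_0$. By Lemma 5.1, it contains no zero of $u$. Since $u=0$ on $\partial G_0$, this set is contained in $G_0$. Therefore $\mathcal P'\cap B(p_0,\varrho)\subset\mathcal P$.

The same argument with the defects interchanged shows that they coincide near $p_0$. Lemma 5.2 gives $\mathcal P=\mathcal P'$. ∎
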